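# Complexity dichotomy for ω-regular repair parameterized by the number of deleted transitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the parameterized problem of deleting a few transitions from a finite system so that all remaining behaviors satisfy an ω-regular specification $W$. In Weighted Repair($W$), the input is a labeled transition system with weighted, possibly silent transitions. The task is to enforce $W$ by deleting at most $k$ transitions within a given weight budget. We classify this problem, parameterized by $k$, for every ω-regular $W$. It is fixed-parameter tractable if $W$ is *positional*, meaning that a player with objective $W$ never needs memory in games on graphs, and it is W[1]-hard otherwise. The same holds if the repair must not create deadlocks. For Muller specifications the boundary is unchanged without weights, and every ω-regular specification admits a constant-factor FPT approximation. The tractable side contains the weighted versions of $st$-Cut, Directed Feedback Arc Set and its subset variant, and extends them to all parity and Rabin specifications.

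## 1 Introduction

When a finite-state system violates its specification, one way to correct it is to disable some transitions. Since each disabled transition also removes legitimate behavior, we would like to disable only a few, and preferably cheap ones. Varying the specification gives a large family of deletion problems in directed graphs.

To make this precise, fix a finite alphabet $\Sigma$. A *system* is a finite directed multigraph $G$ with an initial vertex $s$, in which every arc either carries a letter of $\Sigma$ or is *silent*. The *trace* of a walk is the sequence of its letters. A *behavior* of $G$ is an infinite word that is the trace of a walk from $s$. The system *satisfies* $W\subseteq\Sigma^\omega$ if all its behaviors lie in $W$. Each arc is declared *soft* or *crisp*, and a *repair* is a set $Z$ of soft arcs such that $G-Z$ satisfies $W$.

> **Problem:** Weighted Repair($W$)
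> **Input:** A system $G$, positive integer weights $w$ on its soft arcs, and integers $k$ and $C$.
> **Parameter:** $k$.
> **Question:** Does $G$ have a repair $Z$ with $|Z|\le k$ and $w(Z)\le C$?

We write Repair($W$) for the problem without weights. In the *non-blocking* variant, every vertex that has an outgoing arc must keep one. Crisp arcs are only a convenience, since $k+1$ parallel soft arcs have the same effect.

Very simple specifications already give difficult problems. Take $W=\emptyset$, and let $s$ be a new vertex with crisp arcs to all others. Without silent arcs this is Directed Feedback Arc Set, whose fixed-parameter tractability was long open before the work of Chen et al. [8]. With silent arcs it is the subset variant, solved by Chitnis et al. [9]. The weighted versions of these two problems were settled only after the introduction of flow-augmentation [14, 16]. This raises the general question: for which specifications is repair fixed-parameter tractable?

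### 1.1 Our results

We answer the question for Weighted Repair over all ω-regular specifications, and hence for all properties expressible in linear temporal logic.

The answer comes from game theory. A *game* is a finite labeled digraph with no sinks and no cycle of silent arcs, whose vertices are divided between Eve and Adam. The owner of the current vertex picks the next arc, and Eve wins if the resulting trace lies in $W$. A strategy is *positional* if it fixes one outgoing arc at each of Eve's vertices. The specification $W$ is *positional* if, in every game, a single positional strategy wins from all vertices from which Eve can win.

**Theorem 1.1.** *Let $W$ be an ω-regular specification.*

1. *If $W$ is positional, then Weighted Repair($W$) is FPT.*
2. *Otherwise Weighted Repair($W$) is W[1]-hard.*

*Both statements also hold for the non-blocking variant.*

The criterion is effective: Casares and Ohlmann [7] decide positionality in polynomial time from a deterministic parity automaton for $W$. Our algorithm is also uniform in $W$. Throughout, $n$ is the input size.

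**Theorem 1.2.** *Let $W$ be positional. Given a nondeterministic Büchi automaton with $q$ states for $\Sigma^\omega\setminus W$, Weighted Repair($W$) and its non-blocking variant can be solved deterministically in time $2^{\mathrm{poly}(k,q)}n^{O(1)}$.*

The hardness in Theorem 1.1 uses weights. For specifications that depend only on the set $\inf(\alpha)$ of letters occurring infinitely often in $\alpha$, weights are unnecessary. For a family $\mathcal B$ of nonempty subsets of $\Sigma$, define the *Muller specification* $W_{\mathcal B}=\{\alpha\in\Sigma^\omega:\inf(\alpha)\notin\mathcal B\}$.

**Theorem 1.3.** *If $\mathcal B$ is closed under union, then Weighted Repair($W_{\mathcal B}$) is FPT. Otherwise even Repair($W_{\mathcal B}$) is W[1]-hard.*

All hard cases can be approximated.

**Corollary 1.4.** *Given a Büchi automaton with $q$ states for the complement of an arbitrary ω-regular $W$, one can, in time $2^{\mathrm{poly}(k,q)}n^{O(1)}$, either correctly reject an instance of Weighted Repair($W$) or find a repair with at most $qk$ arcs and weight at most $qC$.*

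Here are some examples.

- For $W=\emptyset$ we must destroy the non-silent cycles that remain reachable from $s$. This includes the feedback problems above, but a cycle may now be either broken or cut off. The problem is FPT by Theorem 1.3.
- Parity and Rabin specifications are positional [21], so each of them gives an FPT problem.
- Over $\{a,b\}$, the specification "some letter occurs finitely often" has $\mathcal B=\{\{a,b\}\}$ and is tractable. Its complement has $\mathcal B=\{\{a\},\{b\}\}$ and is hard.
- The specification "every $a$ is eventually followed by $b$, and every $c$ by $d$" is not positional, by Lemmas 3.2 and 3.3. Its weighted repair problem is therefore hard.

### 1.2 Previous classifications and related work

Repair by deleting transitions was studied by Attie and Saklawi [2] and by Bonakdarpour and Finkbeiner [4]. Dräger et al. [12] minimize penalties for disabled actions in controller synthesis. For finite words, deleting arcs to destroy all walks in a regular language is the resilience problem for regular path queries. Amarilli et al. [1] prove a P versus NP-hard dichotomy for it when the language has a neutral letter, which plays the role of our silent arcs.

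To our knowledge, the earlier parameterized results concern individual specifications. The closest algorithms are those for Weighted Directed Feedback Arc Set [14] and its subset variant [16]. Both guess an order on a few terminals and solve a cut problem in linked copies of the graph. Our last step follows this pattern. The new work lies in finding terminals and an order for an arbitrary positional specification.

We use the algorithm of Kim, Kratsch, Pilipczuk and Wahlström for $2K_2$-free bijunctive constraints [15] and a hardness theorem of Hatzel et al. [13] as black boxes. The idea of ordering a graph by saturating it with silent arcs is due to Colcombet and Fijalkow [10] and Ohlmann [20]; see also [7].

### 1.3 Technical overview

Call $W$ *orderable* if, whenever a system satisfies $W$, any two of its vertices can be joined by a silent arc in some direction without violating $W$. For ω-regular specifications this is equivalent to positionality. If it fails, then a counterexample is a gadget that forbids two different connections, and it encodes Weighted Directed Multicut with two terminal pairs.

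If $W$ is orderable, we take the product of the system with an automaton for the forbidden behaviors. A repair must leave no accepting cycle reachable. Iterative compression does not directly supply terminals here, because a known repair may cut off many cycles without meeting them. Instead we compute a possibly large set meeting all accepting cycles, of which only a small, guessable part stays reachable.

We then label each vertex by the ways in which the reachable terminals can reach it. In a repaired system these labels may be incomparable. After saturation with silent arcs they are nested, so we can guess their order. Each arc then imposes a monotone constraint between two chains, and the Boolean encoding of such a constraint is $2K_2$-free.

**Structure of the paper.** Section 2 states the results we import. Section 3 relates positionality to orderability. Section 4 contains the algorithm, and Section 5 the hardness proofs.

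## 2 Preliminaries

### 2.1 Automata and games

A *Büchi automaton* has a finite state set $Q$, a set of initial states, transitions $(p,a,p')\in Q\times\Sigma\times Q$, and accepting states $F\subseteq Q$. It accepts an infinite word if some run from an initial state visits $F$ infinitely often. The languages accepted in this way are the *ω-regular* ones.

We use three standard facts. These languages are closed under Boolean operations. Every nonempty one contains an *ultimately periodic* word $xy^\omega$. Inclusion between automata with $O(q)$ states can be tested in time $2^{\mathrm{poly}(q)}|\Sigma|^{O(1)}$. We also use the theorem of Büchi and Landweber [5]: whenever Eve can win a finite game with an ω-regular objective, she can win with finite memory.

The *residuals* of $L\subseteq\Sigma^\omega$ are the sets $x^{-1}L=\{\alpha:x\alpha\in L\}$ for $x\in\Sigma^*$.

We give silent arcs the label $\tau$, and write $G+uv$ for $G$ with a new silent arc from $u$ to $v$. To *attach $xy^\omega$ at $v$* is to add a silent arc from $v$ to a new vertex, followed by a path spelling $x$ and a cycle spelling $y$, all on new vertices.

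### 2.2 Cuts and constraints

An *$rz$-cut* is a set of arcs meeting every path from $r$ to $z$. The first theorem summarizes the properties of important cuts.

**Theorem 2.1** (see [11, Chapter 8]). *Given a digraph, vertices $r\ne z$ and an integer $h$, one can list in time $4^hn^{O(1)}$ at most $4^h$ $rz$-cuts of size at most $h$ with the following property. For every $rz$-cut $Y$ of size at most $h$, there is a listed cut $Y'$ such that every vertex reachable from $r$ after deleting $Y$ is reachable from $r$ after deleting $Y'$.*

In a digraph with some arcs marked, a *marked cycle* is a directed cycle containing a marked arc.

**Theorem 2.2** ([9]). *In time $2^{O(h^3)}n^{O(1)}$ one can find at most $h$ vertices meeting every marked cycle, or report that no such set exists.*

**Theorem 2.3** ([13]). *The following problem is W[1]-hard parameterized by $k$. Given a digraph with weighted soft arcs and undeletable crisp arcs, terminals $s_1,t_1,s_2,t_2$, and integers $k,C$, decide whether at most $k$ soft arcs of total weight at most $C$ meet all $s_1t_1$-paths and all $s_2t_2$-paths.*

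The vertex-deletion form in [13] gives this form by splitting vertices.

A Boolean relation is *bijunctive* if it is a conjunction of clauses with at most two literals. Its *Gaifman graph* has the coordinates as vertices. Two coordinates are adjacent if some pair of values on them occurs in no tuple of the relation. A graph is *$2K_2$-free* if no four vertices induce exactly two disjoint edges.

**Theorem 2.4** ([15, Theorem 3.1]). *Consider a Boolean formula with crisp constraints and weighted soft constraints, all using bijunctive relations of arity at most $b$ with $2K_2$-free Gaifman graphs. In deterministic time $2^{\mathrm{poly}(k,b)}n^{O(1)}$ one can decide whether some assignment satisfies all crisp constraints and violates at most $k$ soft constraints, of total weight at most $C$.*

## 3 Positionality and silent arcs

Recall that $W$ is *orderable* if, for every system $G$ satisfying $W$ and all vertices $u,v$, at least one of $G+uv$ and $G+vu$ satisfies $W$. Treating the pairs of vertices one at a time gives the following.

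**Lemma 3.1.** *Let $W$ be orderable and let $G$ satisfy $W$. One can add silent arcs to $G$ so that every two distinct vertices are joined by a silent arc in some direction, and the result still satisfies $W$.*

We call the result a *completion* of $G$. In a completion, reachability along silent arcs is a total preorder.

The next lemma is essentially the saturation argument of [10, 20]. We prove it because our systems may have sinks and silent cycles.

**Lemma 3.2.** *An ω-regular specification is positional if and only if it is orderable.*

*Proof.* Suppose first that $W$ is orderable, and consider a game. For each vertex $x$ from which Eve wins, fix a finite-memory strategy winning from $x$. Form the graph of all pairs (vertex, memory state) reachable under this strategy. In it, a copy of an Eve vertex has one outgoing arc, and a copy of an Adam vertex has a copy of each outgoing arc.

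Let $G$ be the disjoint union of these graphs, with a new initial vertex joined by silent arcs to their starting pairs. Then $G$ satisfies $W$; let $\widehat G$ be a completion. For each game vertex $y$ that has copies, choose a copy $y^*$ that is silently reachable in $\widehat G$ from all copies of $y$. If $y$ belongs to Eve, let her play the arc that leaves $y^*$ in $G$. At vertices without copies she plays arbitrarily.

Every play of this positional strategy from a winning vertex lifts to a walk from the initial vertex of $\widehat G$ with the same trace. Indeed, on reaching a copy of $y$, the walk moves silently to $y^*$ and takes the copy of the next arc of the play. Hence the strategy wins.

Conversely, let $W$ be positional, let $G$ satisfy $W$, and let $u\ne v$. Call a vertex *live* if some walk of $G$ from it has an infinite trace.

Suppose that $u$ is not live. If $u$ cannot reach $v$, then a walk in $G+vu$ uses the new arc at most once, and has a finite trace if it does. If $u$ can reach $v$, consider a walk in $G+uv$ that uses the new arc. Replacing each use by a $uv$-path of $G$ gives a walk of $G$ through $u$ with at least as many letters, so the trace is again finite. In either case the added arc creates no behavior.

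By symmetry we may now assume that $u$ and $v$ are live. We may also assume that $s$ is live, since otherwise neither is reachable.

Write $x\Rightarrow_a y$ if $G$ has an $xy$-walk whose trace is the single letter $a$, and $x\Rightarrow y$ if it has one with empty trace. We build a game. Adam owns the live vertices and a new vertex $s_0$, and Eve owns one new vertex $z$. The arcs are as follows.

- For live $x,y$ with $x\Rightarrow_a y$, there is an $a$-arc from $x$ to $y$. If $y\in\{u,v\}$, there is also an $a$-arc from $x$ to $z$.
- For live $y$ with $s\Rightarrow y$, there is a silent arc from $s_0$ to $y$. If $y\in\{u,v\}$, there is also a silent arc from $s_0$ to $z$.
- There are silent arcs from $z$ to $u$ and to $v$.

This game has no sinks and no silent cycles. Eve wins from $s_0$: when Adam enters $z$, she moves to a vertex $y\in\{u,v\}$ that gave rise to the arc he used. The trace is then a behavior of $G$. By positionality and symmetry, she also wins by always moving to $u$. We show that $G+vu$ satisfies $W$.

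Take a walk from $s$ in $G+vu$ with infinite trace $a_1a_2\cdots$. Cut it before each letter, obtaining a silent piece $P_0$ and pieces $P_1,P_2,\ldots$, where $P_i$ has trace $a_i$. Let $x_i$ be the last vertex of $P_i$. It is live, since the rest of the walk either stays in $G$ or reaches $v$ within $G$. Set $y_i=u$ if $P_i$ uses the new arc, and $y_i=x_i$ otherwise. In both cases $y_i\Rightarrow x_i$.

Let $i\ge1$. If $P_i$ avoids the new arc, then $y_{i-1}\Rightarrow_{a_i}y_i$. Otherwise $y_{i-1}\Rightarrow_{a_i}v$, so Adam can move from $y_{i-1}$ to $z$ with letter $a_i$, and Eve continues to $u=y_i$. In the same way, the play can pass silently from $s_0$ to $y_0$. Thus $a_1a_2\cdots$ is the trace of a play of Eve's winning strategy. ∎

**Lemma 3.3.** *If $W$ is ω-regular and orderable, then the residuals of $L=\Sigma^\omega\setminus W$ form a chain under inclusion.*

*Proof.* Otherwise there are finite words $x,y$ and ultimately periodic words $\alpha\in x^{-1}L\setminus y^{-1}L$ and $\beta\in y^{-1}L\setminus x^{-1}L$. Take two paths from $s$, disjoint apart from $s$ and each beginning with a silent arc, that spell $x$ and $y$ and end in $u$ and $v$. Attach $\beta$ at $u$ and $\alpha$ at $v$. The only behaviors are $x\beta$ and $y\alpha$, and both lie in $W$. Adding $uv$ creates the behavior $x\alpha\in L$, and adding $vu$ creates $y\beta\in L$. This contradicts orderability. ∎

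## 4 Positional positive case

In this section we prove Theorem 1.2. Let $W$ be positional, and hence orderable, and let $L=\Sigma^\omega\setminus W$. We assume $L\ne\emptyset$ and $k\ge1$, since the other cases amount to testing the empty repair.

### 4.1 Reducing to a graph problem

We first modify the automaton so that reaching a given state can be detected by a single continuation.

**Lemma 4.1.** *In time $2^{\mathrm{poly}(q)}|\Sigma|^{O(1)}$ one can construct a Büchi automaton $\mathcal A$ for $L$, with at most $2q$ states, having the following property. For each state $p$ there is an ultimately periodic word $\alpha_p$ such that, for every $x\in\Sigma^*$,*

$$\text{some run on }x\text{ leads from an initial state to }p\iff x\alpha_p\in L. \tag{1}$$

*Proof.* For a state $p$ of the given automaton, let $L_p$ be the language accepted from $p$. Discard the states with $L_p=\emptyset$. Every residual $\rho$ of $L$ is a union of languages $L_p$, so it is determined by the set $\{p:L_p\subseteq\rho\}$. By Lemma 3.3 these sets form a chain. Hence there are at most $q$ nonempty residuals, and we find them by the subset construction and inclusion tests.

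For each nonempty residual $\rho$, add a non-accepting state $\rho$ and define $L_\rho=\rho$. Add a transition $(\rho,a,p)$ to every old or new state $p$ with $aL_p\subseteq\rho$. Declare $p$ initial exactly when $L_p\subseteq L$. This defines $\mathcal A$.

We claim that a run on $x$ leads from an initial state to $p$ if and only if $xL_p\subseteq L$. Every transition $(p,a,p')$ satisfies $aL_{p'}\subseteq L_p$, which gives the forward direction. For empty $x$, the converse is the definition of the initial states. For nonempty $x$ with $xL_p\subseteq L$, the residuals of all proper prefixes of $x$ are nonempty. A run can follow them and move to $p$ on the last letter.

The old initial states remain initial, so $\mathcal A$ accepts all of $L$. Any accepting run eventually enters the old states and stays there, so by the claim its word lies in $L$.

It remains to choose $\alpha_p$. If every residual contains $L_p$, take any ultimately periodic word in $L_p$. Otherwise let $\rho$ be the largest residual, possibly empty, that does not contain $L_p$, and take an ultimately periodic $\alpha_p\in L_p\setminus\rho$. Since the residuals form a chain, a residual contains $\alpha_p$ exactly when it contains $L_p$. Together with the claim, this proves (1). ∎

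Let $Q$ and $F$ be the states and accepting states of $\mathcal A$. For a system $H$, the *product* $H\times\mathcal A$ has vertex set $(V(H)\times Q)\cup\{r\}$ and the following arcs.

- There is an arc from $r$ to $(s,p)$ for every initial state $p$.
- A silent arc $(u,v)$ has a copy from $(u,p)$ to $(v,p)$ for every $p\in Q$.
- An arc $(u,v)$ with letter $a$ has a copy from $(u,p)$ to $(v,p')$ for every transition $(p,a,p')$. This copy is *marked* if $p'\in F$.

Walks from $r$ with infinitely many marked arcs correspond to behaviors of $H$ together with accepting runs. Hence $H$ satisfies $W$ if and only if no marked cycle of $H\times\mathcal A$ is reachable from $r$.

### 4.2 Reducing to few terminals

Let $P=G\times\mathcal A$ and $\kappa=k|Q|^2$. For $Y\subseteq E(P)$, let $R(Y)$ be the set of vertices reachable from $r$ in $P-Y$. Call $Y$ *good* if $|Y|\le\kappa$ and no marked cycle of $P-Y$ meets $R(Y)$. If $Z$ is a repair with $|Z|\le k$, then the copies of its arcs form a good set.

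**Lemma 4.2.** *In time $2^{O(\kappa^3)}|P|^{O(1)}$ one can compute a set $X\subseteq V(G)\times Q$ meeting every marked cycle of $P$, and a family $\mathcal T$ of $2^{O(\kappa^2)}$ subsets of $X$ of size at most $\kappa$, such that $R(Y)\cap X\in\mathcal T$ for every good $Y$.*

*Proof.* Let $K=2\kappa\cdot16^\kappa$. We maintain disjoint sets $D,U\subseteq V(G)\times Q$ with two invariants:

1. $D\cup U$ meets every marked cycle of $P$.
2. $R(Y)\cap D=\emptyset$ for every good $Y$.

Initially $D=\emptyset$ and $U=V(G)\times Q$. Each round either stops or decreases $|U|$.

In a round, choose any $U'\subseteq U$ of size $\min(|U|,K+1)$. For each $S\subseteq U'$ of size $\kappa+1$, use Theorem 2.2 to look for a set $S'$ of at most $\kappa$ vertices meeting all marked cycles of $P-(D\cup(U\setminus S))$. We may assume $r\notin S'$, since $r$ lies on no cycle. If some search succeeds, replace $U$ by $(U\setminus S)\cup S'$ and begin the next round.

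Suppose all searches fail. We claim that

$$|R(Y)\cap U'|\le\kappa\quad\text{for every good }Y. \tag{2}$$

If not, choose $S\subseteq R(Y)\cap U'$ of size $\kappa+1$. By the first invariant, a marked cycle avoiding $D\cup(U\setminus S)$ meets $S$, and hence meets $R(Y)$. As $Y$ is good, the cycle contains an arc of $Y$. So the at most $\kappa$ tails of arcs of $Y$ meet all such cycles, and the search for $S$ would have succeeded.

If $|U|\le K$, then $U'=U$. We stop, output $X=D\cup U$, and let $\mathcal T$ consist of all subsets of $U$ of size at most $\kappa$. This output is correct by (2) and the invariants.

Otherwise $|U'|=K+1$, and we apply a standard pushing argument. Add a vertex $z$ and an arc $(t,z)$ for each $t\in U'$. List $rz$-cuts by Theorem 2.1 with $h=2\kappa$. Together they contain at most $K$ arcs, so for some $t\in U'$ the arc $(t,z)$ lies in none of them.

Suppose that $t\in R(Y)$ for a good $Y$. By (2), the set
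$$Y\cup\{(t',z):t'\in R(Y)\cap U'\}$$
is an $rz$-cut of size at most $2\kappa$, and it leaves $t$ reachable. Some listed cut then also leaves $t$ reachable, so it contains $(t,z)$, a contradiction. We may therefore move $t$ from $U$ to $D$, remove $z$, and begin the next round.

There are at most $|V(P)|$ rounds, each with $2^{O(\kappa^2)}$ calls to Theorem 2.2. ∎

### 4.3 From repairs to nested labelings

Fix $T\in\mathcal T$ and let
$$\Omega=(T\cup\{r\})\times Q\times\{0,1\}.$$
A triple $(t,p,i)$ describes a walk in the product that starts at $t$, ends in state $p$, and has *flag* $i$. The flag is $1$ if the walk contains a marked arc, and $0$ otherwise. For $M\subseteq\Omega$ and $a\in\Sigma$, define $M\cdot\tau=M$ and
$$M\cdot a=\{(t,p',\max(i,[p'\in F])):(t,p,i)\in M,\ (p,a,p')\text{ is a transition}\}.$$
These maps are monotone under inclusion.

A *labeling* is a function $\varphi\colon V(G)\to2^\Omega$. It *respects* an arc $(u,v)$ with label $a\in\Sigma\cup\{\tau\}$ if $\varphi(u)\cdot a\subseteq\varphi(v)$. It is *nested* if its values form a chain. It is *$T$-admissible* if the following hold.

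- **(A1)** $(r,p,0)\in\varphi(s)$ for every initial state $p$, and $(t,p,0)\in\varphi(v)$ for every $t=(v,p)\in T$.
- **(A2)** $(t,p,1)\notin\varphi(v)$ for every $t=(v,p)\in T$.
- **(A3)** $(r,p,0),(r,p,1)\notin\varphi(v)$ for every $(v,p)\in X\setminus T$.

**Lemma 4.3.** *If a $T$-admissible labeling respects every arc of $G-Z$, then $G-Z$ satisfies $W$.*

*Proof.* Suppose that $(G-Z)\times\mathcal A$ has a walk with flag $i$ from $t\in T\cup\{r\}$ to $(v,p)$. Induction on its length, starting from (A1), gives $(t,p,i)\in\varphi(v)$.

Every marked cycle of $(G-Z)\times\mathcal A$ meets $X$. By (A2) it avoids $T$. It therefore meets $X\setminus T$, and by (A3) it is not reachable from $r$. ∎

The converse holds even with a nested labeling. Here we use orderability again, and Lemma 4.1 ensures that completion does not expose cycles that the repair had cut off.

**Lemma 4.4.** *For every repair $Z$ with $|Z|\le k$, there are $T\in\mathcal T$ and a nested $T$-admissible labeling that respects every arc of $G-Z$.*

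*Proof.* Let $Y$ be the set of copies of arcs of $Z$, and let $T=R(Y)\cap X$. By Lemma 4.2, $T\in\mathcal T$.

Obtain $H$ from $G-Z$ by attaching $\alpha_p$ at $v$ for every $(v,p)\in X\setminus T$. A behavior created by this attachment has the form $x\alpha_p$, where $x$ is the trace of an $sv$-walk in $G-Z$. Since $(v,p)\notin R(Y)$, no run on $x$ leads from an initial state to $p$. By (1), $x\alpha_p\in W$. Thus $H$ satisfies $W$, and it has a completion $\widehat H$.

For $v\in V(G)$, let $\varphi(v)$ be the set of all $(t,p,i)\in\Omega$ such that $\widehat H\times\mathcal A$ has a walk from $t$ to $(v,p)$ with flag $i$. This labeling satisfies (A1) and respects all arcs of $G-Z$. A silent arc from $u$ to $v$ gives $\varphi(u)\subseteq\varphi(v)$, so $\varphi$ is nested.

Each $t\in T$ is reachable from $r$ in $\widehat H\times\mathcal A$. Since $\widehat H$ satisfies $W$, no closed walk through $t$ contains a marked arc. This proves (A2).

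Finally, suppose that some $(v,p)\in X\setminus T$ is reachable from $r$ in $\widehat H\times\mathcal A$. Let $x$ be the trace of the corresponding $sv$-walk in $\widehat H$. By (1), $x\alpha_p\in L$. But $\alpha_p$ is attached at $v$, so $x\alpha_p$ is a behavior of $\widehat H$. This contradiction proves (A3). ∎

### 4.4 Finding a nested labeling

*Proof of Theorem 1.2.* We first treat the ordinary variant. Replace each loop by an arc to a new vertex, with the same label, status and weight, followed by a crisp silent arc back. This ensures that no constraint below repeats a variable.

Compute $\mathcal A$, $X$ and $\mathcal T$. For each $T\in\mathcal T$, try every ordering $o_1,\ldots,o_N$ of $\Omega$, where $N\le2(\kappa+1)|Q|$. Write $\Omega_i=\{o_1,\ldots,o_i\}$ for $0\le i\le N$. Every nested labeling takes its values among $\Omega_0,\ldots,\Omega_N$ for some ordering.

For $a\in\Sigma\cup\{\tau\}$, let $f_a(i)$ be the least $j$ with $\Omega_i\cdot a\subseteq\Omega_j$. This function is nondecreasing, and $f_a(0)=0$. Define the bijunctive relation
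$$R_a(x_1,\ldots,x_N,y_1,\ldots,y_N)\equiv\bigwedge_{i=1}^{N}\ \bigwedge_{j=1}^{f_a(i)}(x_i\to y_j).$$

**Claim 4.5.** *The Gaifman graph of $R_a$ is $2K_2$-free.*

*Proof of the claim.* Take two coordinates not joined by one of the displayed implications. Any values on them extend to a tuple of $R_a$, by setting all other $x$-coordinates to $0$ and all other $y$-coordinates to $1$. So the edges are exactly the pairs $x_iy_j$ with $j\le f_a(i)$. If $x_iy_j$ and $x_{i'}y_{j'}$ are disjoint edges with $i<i'$, then $j\le f_a(i)\le f_a(i')$, so $x_{i'}y_j$ is also an edge. ◇

We build a formula with variables $\xi_{v,j}$ for $v\in V(G)$ and $1\le j\le N$, where $\xi_{v,j}=1$ means $o_j\in\varphi(v)$. Its constraints are as follows.

- Crisp implications $\xi_{v,j+1}\to\xi_{v,j}$ force each $\varphi(v)$ to be one of the sets $\Omega_i$.
- Crisp unit clauses express (A1)–(A3).
- Each arc $(u,v)$ with label $a$ gives the constraint $R_a(\xi_{u,1},\ldots,\xi_{u,N},\xi_{v,1},\ldots,\xi_{v,N})$. It is crisp if the arc is crisp, and otherwise soft with the weight of the arc.

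If $\varphi(u)=\Omega_i$ and $\varphi(v)=\Omega_j$, then the constraint of $(u,v)$ holds exactly when $f_a(i)\le j$, that is, when $\varphi$ respects the arc.

By Claim 4.5 we may apply Theorem 2.4 with $b=2N$ and budgets $k,C$. We accept if some formula is accepted. In that case, the arcs whose constraints are violated form a repair within both budgets, by Lemma 4.3. Conversely, given a repair within both budgets, Lemma 4.4 supplies a set $T$, an ordering, and an assignment that violates only constraints of arcs of this repair.

There are $2^{\mathrm{poly}(k,q)}$ formulas, and each is solved in time $2^{\mathrm{poly}(k,q)}n^{O(1)}$. To output a repair, go through the soft arcs and make each one crisp if the answer stays positive. The soft arcs that remain form a repair within both budgets.

For the non-blocking variant, use the construction of [19] on the original system. In time $2^{O(k)}n^{O(1)}$ it gives a family of subsets of $E(G)$ that realizes every intersection pattern on every set of at most $2k$ arcs. For each member $E'$, keep an arc soft only if it is soft, lies in $E'$, and has a tail with an outgoing arc outside $E'$. Solve the resulting ordinary instance.

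Every repair of such an instance is non-blocking. Conversely, let $Z$ be a non-blocking repair with $|Z|\le k$, and choose a surviving outgoing arc at each tail of an arc of $Z$. Some $E'$ contains $Z$ and none of the chosen arcs. For this $E'$, all arcs of $Z$ stay soft. ∎

## 5 Repair($W$) dichotomy

### 5.1 Hard cases

**Lemma 5.1.** *If $W$ is not orderable, then Weighted Repair($W$) is W[1]-hard.*

*Proof.* Fix a system $H$ satisfying $W$, with vertices $u,v$ such that neither $H+uv$ nor $H+vu$ satisfies $W$. Let $J$ be the digraph of an instance of the problem in Theorem 2.3.

Take the disjoint union of $H$ and $J$, with the initial vertex of $H$. Make all arcs of $H$ crisp and all arcs of $J$ silent. Add the crisp silent arcs
$$(u,s_1),\quad(t_1,v),\quad(v,s_2),\quad(t_2,u),$$
and call the result $G$. Keep the weights and both budgets.

Let $Z$ be a set of soft arcs. If $J-Z$ has an $s_1t_1$-path, then $G-Z$ has a silent $uv$-path, and hence has every behavior of $H+uv$. Likewise, an $s_2t_2$-path gives every behavior of $H+vu$. In either case $Z$ is not a repair.

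Suppose that neither path exists. A walk with infinite trace cannot stay in $J$ forever. Each of its excursions into $J-Z$ leads from $u$ back to $u$ or from $v$ back to $v$. Removing these silent excursions leaves a walk of $H$ with the same trace. Hence $Z$ is a repair. ∎

### 5.2 The Muller cases

**Lemma 5.2.** *If $\mathcal B$ is closed under union, then $W_{\mathcal B}$ is orderable.*

*Proof.* A system violates $W_{\mathcal B}$ exactly when it has a reachable closed walk whose set of letters lies in $\mathcal B$. Suppose that $G$ satisfies $W_{\mathcal B}$, while $G+uv$ and $G+vu$ do not. Then both $u$ and $v$ are reachable in $G$, so neither new arc changes the set of reachable vertices.

An offending closed walk in $G+uv$ must therefore use the new arc. Removing all its uses leaves $vu$-walks of $G$ whose letters together form a set $A\in\mathcal B$. Symmetrically, there are $uv$-walks of $G$ whose letters together form a set $B\in\mathcal B$. Alternating between the two collections, with repetitions if necessary, gives a reachable closed walk of $G$ with letter set $A\cup B\in\mathcal B$. This is a contradiction. ∎

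The next reduction adapts the paired-cut construction of Marx and Razgon [18]; see also [15]. One deleted arc has to serve two different cuts.

**Lemma 5.3.** *If $A,B\in\mathcal B$ and $A\cup B\notin\mathcal B$, then Repair($W_{\mathcal B}$) is W[1]-hard.*

*Proof.* We reduce from Multicolored Biclique. The input is a bipartite graph whose sides are partitioned into nonempty classes $U_1,\ldots,U_h$ and $V_1,\ldots,V_h$. The task is to choose $u_i\in U_i$ and $v_j\in V_j$ so that all pairs $u_iv_j$ are edges. This problem is W[1]-hard by a reduction from Multicolored Clique with independent color classes [11]: take two copies of the vertex set, and join copies of equal or adjacent vertices.

An *$A$-link* is a path of crisp arcs, with new internal vertices, that lists the letters of $A$. Define $B$-links likewise. For each edge $e$ of the bipartite graph, create a soft silent arc $(e^-,e^+)$ on two new vertices. We identify this arc with $e$.

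For each class $U_i$, order its vertices cyclically and create a *hub* for each of them. For $u\in U_i$ and $1\le j\le h$, create a *strand* from the hub of $u$ to the hub of its cyclic successor. The strand passes through the arcs of all edges between $u$ and $V_j$, in any order, joined to each other and to the two hubs by $A$-links. If there are no such edges, the strand is a single $A$-link. The hubs and strands of $U_i$ form its *ring*.

Build a ring for each $V_j$ symmetrically, using $B$-links and the same soft arcs. Each soft arc lies on exactly one strand of each kind. Add an initial vertex with crisp silent arcs to all hubs, and set $k=h^2$.

A walk that uses both kinds of link infinitely often has $A\cup B$ as its set of recurring letters, so its trace lies in $W_{\mathcal B}$. Every other walk with infinite trace eventually circles a single ring, and its trace does not lie in $W_{\mathcal B}$. A ring can be circled exactly when each vertex of its class has an intact strand. Thus $Z$ is a repair if and only if both of the following hold:

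- Each $U_i$ contains a vertex $u_i$ joined to every class $V_j$ by an edge of $Z$.
- Each $V_j$ contains a vertex $v_j$ joined to every class $U_i$ by an edge of $Z$.

The edges of a multicolored biclique meet these conditions. Conversely, a repair with at most $h^2$ arcs has exactly one edge between $U_i$ and $V_j$ for every $i,j$. That edge is incident with both $u_i$ and $v_j$, so the chosen vertices form a biclique. ∎

### 5.3 Completing the proof

*Proof of Theorem 1.1.* If $W$ is positional, apply Theorem 1.2. Otherwise $W$ is not orderable by Lemma 3.2, and Lemma 5.1 gives hardness. To transfer hardness to the non-blocking variant, add a crisp silent loop at every vertex. This changes no behavior and makes every repair non-blocking. ∎

*Proof of Theorem 1.3.* If $\mathcal B$ is closed under union, combine Lemmas 5.2 and 3.2 with Theorem 1.2. Otherwise apply Lemma 5.3. ∎

*Proof of Corollary 1.4.* Replace every soft arc by a soft silent arc of the same weight, followed by a crisp arc with the original label. Form the product with the given automaton, so that each soft arc has exactly $q$ copies. Regard the product as a system over one letter with initial vertex $r$, in which marked arcs carry the letter and all other arcs are silent. Copies of soft arcs are soft and keep their weights; all other arcs are crisp.

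The specification $\emptyset$ is positional by Lemmas 5.2 and 3.2. Apply Theorem 1.2 to it, with budgets $qk$ and $qC$. If the original instance is positive, then the copies of its repair meet these budgets. Conversely, given a repair of the product, the original arcs having a copy in it form a repair of $G$ of no greater size or weight. ∎

## 6 Conclusions

For ω-regular specifications, weighted repair is tractable exactly when winning strategies need no memory, assuming FPT ≠ W[1]. Regularity cannot be dropped. Nonnegative mean payoff over $\{-1,0,1\}$ is positional on finite games [6], but its repair problem includes deleting $k$ arcs to destroy all negative cycles, which is W[1]-hard for these weights [3].

Two classifications are not settled here. The first is the unweighted problem beyond Muller specifications. The reduction of Lemma 5.1 gives no hardness there, since unweighted Directed Multicut is FPT for up to three terminal pairs [13] and becomes hard only with four [17]. The second concerns systems without silent arcs. Our algorithm applies to them unchanged, but our hardness proofs do not.
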